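# A square-root saving in the exponent for hypergraph Erdős–Rogers functions

Claude

*Autonomous unpublished manuscript*

**Abstract.** Lin and Niu proved that $f^{(4)}_{s,s+1}(n)\le\exp(O(\log\log n/\log\log\log n))$. For $s=5$ and $s=6$ we improve this to $\exp((\log\log n)^{1/2+o(1)})$. We deduce the same saving for $f^{(k)}_{k+1,k+2}(n)$, the function in the Mubayi–Suk conjecture, in every uniformity $k\ge4$. We also show that classical stepping-up constructions cannot prove that conjecture.

## 1. Introduction

For $k\le s<t$, let $f^{(k)}_{s,t}(n)$ be the largest $m$ such that every $K^{(k)}_t$-free $k$-graph on $n$ vertices has $m$ vertices spanning no $K^{(k)}_s$. This function is nondecreasing in $n$. Logarithms are natural, and $\log_{(i)}$ is the $i$-fold iterated logarithm.

### Previous results

For fixed $s\ge k\ge3$, Dudek and Mubayi [6] proved
$$\Omega\big((\log_{(k-2)}n)^{1/4}\big)\le f^{(k)}_{s,s+1}(n)\le O\big((\log n)^{1/(k-2)}\big).$$
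Conlon, Fox and Sudakov [2] improved the exponent $1/4$ to $1/3-o(1)$.

Mubayi and Suk [12] proved $f^{(k)}_{k+1,k+2}(n)=O(\log_{(k-13)}n)$ for $k\ge14$. They conjectured that the truth is $(\log_{(k-2)}n)^{\Theta(1)}$. Fan, Hu, Lin and Lu [9] obtained $O(\log_{(k-3)}n)$.

The best upper bounds I know of are those of Lin and Niu [11]:
$$f^{(4)}_{s,s+1}(n)\le\exp\Big(C_s\frac{\log\log n}{\log\log\log n}\Big),\qquad f^{(k)}_{k+1,k+2}(n)\le\exp\Big(C_k\frac{\log_{(k-2)}n}{\log_{(k-1)}n}\Big).\tag{1}$$
The exception is the Ramsey case $s=4$, where $f^{(4)}_{4,5}(n)=O((\log\log n)^5)$ [5, 10]. Du, Hu, Liu and Wang also obtained bounds polynomial in $\log\log n$ for two relaxations of $f^{(4)}_{5,6}$. One replaces $K_6^{(4)}$ by $K_{11}^{(4)}$ [3], and the other removes an edge from $K_5^{(4)}$ [4].

### New results

**Theorem 1.** There is a constant $C$ such that, for $s\in\{5,6\}$ and all large $n$,
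$$f^{(4)}_{s,s+1}(n)\le\exp\Big(C\sqrt{\log\log n\cdot\log\log\log n}\Big).$$

**Theorem 2.** For every fixed $k\ge4$ and all large $n$,
$$f^{(k)}_{k+1,k+2}(n)\le\exp\Big(C_k\sqrt{\log_{(k-2)}n\cdot\log_{(k-1)}n}\Big).$$

In these cases the exponent $x^{1-o(1)}$ in (1), where $x=\log_{(k-2)}n$, becomes $x^{1/2+o(1)}$.

I do not prove the Mubayi–Suk conjecture, and I do not improve the first bound in (1) for $s\ge7$. The next theorem gives an obstruction to each.

Order $\{0,1\}^N$ lexicographically, and let $\delta(x,y)$ be the first coordinate where $x$ and $y$ differ. Call a 4-graph on $\{0,1\}^N$ *$\delta$-determined* if whether $x_1<x_2<x_3<x_4$ form an edge depends only on $(\delta(x_1,x_2),\delta(x_2,x_3),\delta(x_3,x_4))$. This is the classical form of stepping-up [8]. It includes the construction in [11] and ours. Write $r_3(t,j)$ for the 3-uniform Ramsey number.

**Theorem 3.** Fix $s\ge5$. Let $H$ be a $\delta$-determined $K^{(4)}_{s+1}$-free 4-graph on $\{0,1\}^N$, with $N$ large.

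(a) $H$ has a $K^{(4)}_s$-free set of size at least $\exp(c_s(\log N)^{1/(4s)})$, where $c_s>0$.

(b) If $s\ge7$, $t=r_3(s,s)$ and $N\ge r_3(t,j)$, then $H$ has a $K_s^{(4)}$-free set of size $2^j$.

Here $\log N\sim\log\log n$. By (a), the form $\exp((\log\log n)^{\Theta(1)})$ of Theorem 1 is the best that such constructions can give. By (b), using them to improve the order of the exponent in (1) for some $s\ge7$ would give $r_3(t,j)\ge2^{\omega(j\log j)}$ for a fixed $t$. The best known bound is $2^{\Omega(j\log j)}$ [1].

### The idea

A subset of $\{0,1\}^N$ determines a binary tree. In [11] every edge is a comb, that is, a 4-set with monotone $\delta$-sequence. Large balanced trees can avoid all such edges.

We create a second kind of $K_s^{(4)}$, which contains no comb and appears in balanced trees. A colouring of pairs of coordinates stops the two kinds from combining into a $K^{(4)}_{s+1}$. The main point is that comb edges use only a very sparse set of *marked* pairs, so the colour restrictions are needed only when a marked pair is involved. A balanced tree avoiding the new cliques must then contain many marked pairs, and this limits its depth.

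Random colourings of pairs of coordinates are also used in [3, 11]. Stepping up from a graph with small cliques and much larger independent sets is an idea from the three-colour lower bound in [1]. For the tree view of stepping-up, see for example [13]. All proofs below are self-contained.

## 2. Trees

For nonempty $A\subseteq\{0,1\}^N$, define a binary tree $T(A)$ with leaf set $A$ as follows. If $|A|=1$, it is a single leaf. Otherwise let $i$ be the first coordinate that is not constant on $A$. The root has *level* $i$, its left side is $T(\{x\in A:x_i=0\})$, and its right side is $T(\{x\in A:x_i=1\})$.

A *node* is a vertex that is not a leaf, so there are $|A|-1$ nodes. The level of a node $u$ is denoted $\lambda(u)$. Levels strictly increase down the tree. Every binary tree with such levels in $[N]$ is $T(A)$ for some $A$: record the turns on the path to each leaf in the corresponding coordinates, and put $0$ elsewhere.

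The letter $\epsilon$ denotes a side, $L$ or $R$, and $\bar\epsilon$ denotes the other side. We write $u\xrightarrow{\epsilon}v$ if the node $v$ lies anywhere on side $\epsilon$ of $u$, and then call $u$ and $v$ *comparable*. The *word* of a node is the sequence of turns leading to it from the root.

A nonempty set of nodes is *closed* if it is closed under taking lowest common ancestors. We use the following correspondence throughout.

> If $B\subseteq A$ and $|B|\ge2$, the nodes of $T(B)$ form a closed set in $T(A)$, with the same levels and the same relations $\xrightarrow{\epsilon}$. Conversely, every closed set $Z$ arises from some $B\subseteq A$ with $|B|=|Z|+1$.

For the converse, take one leaf from each side of a node of $Z$ that contains no node of $Z$.

An *$\epsilon$-chain* is a sequence of nodes $u_1\xrightarrow{\epsilon}u_2\xrightarrow{\epsilon}\cdots\xrightarrow{\epsilon}u_m$. A *chain* is an $L$-chain or an $R$-chain. A set $A$ is an *$\epsilon$-comb* if the nodes of $T(A)$ form an $\epsilon$-chain. Note that
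$$\text{if }3\le k\le|A|\text{ and all }k\text{-subsets of }A\text{ are }\epsilon\text{-combs, then so is }A.\tag{2}$$
Indeed, a relation $u\xrightarrow{\bar\epsilon}v$ would be witnessed by three leaves.

A *complete tree of depth $q$* in $T(A)$ is empty if $q=0$. For $q\ge1$ it consists of a node together with a complete tree of depth $q-1$ on each of its sides. Nonempty chains and complete trees are closed.

**Lemma 4.** Suppose $T(A)$ has no chain of $m$ nodes. Then every root-to-leaf path has at most $2m-2$ nodes. If $T(A)$ also has no complete tree of depth $q\ge1$, then $|A|\le(2m)^{q-1}$.

*Proof.* The nodes at which a path turns in a given direction form a chain. This proves the first statement.

For the second, use induction on $q$. If $q=1$ then $|A|=1$. If $q\ge2$, every node has a side with no complete tree of depth $q-1$. Walk down from the root, always taking the other side. This splits $A$ into one leaf and at most $2m-2$ sets, each of size at most $(2m)^{q-2}$. ∎

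## 3. Proof of Theorem 1

Fix $s\in\{5,6\}$ and put $r=2s-5\le7$. Let $N$ be large, and set
$$\Lambda=\log N,\qquad \ell=\sqrt{\Lambda\log\Lambda},\qquad p=e^{-\ell},$$
$$d=\lceil8\Lambda/\ell\rceil,\qquad h=\lceil200\Lambda\rceil,\qquad D=\lceil\Lambda^2p^{-10}\rceil.$$

### 3.1 Colours and marks

Each pair $ab\in\binom{[N]}2$ will have a colour $\tau(ab)\in[r]$, and will also be either marked or unmarked. Let $G_0$ be the graph of unmarked pairs. For $\alpha\in[r]$, let $G_\alpha$ be the graph of all pairs of colour $\alpha$, marked or not.

Call a graph $G$ on $[N]$ *$t$-rich* if, for any $3t$ distinct vertices $a_1,\dots,a_t,b_1,\dots,b_t,c_1,\dots,c_t$, there are $i,j$ with $a_ib_j,a_ic_j\in G$. Such a graph has the following two properties.

* **(R1)** Any $3t$ vertices span an edge. Hence any $5t$ vertices span a matching of $t$ edges.
* **(R2)** Given a matching of $t$ edges and $t$ further vertices, one of the vertices forms a triangle with one of the edges.

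**Lemma 5.** The colours and marks can be chosen so that:

1. $G_0$ is $d$-rich, and $G_1,\dots,G_r$ are $h$-rich;
2. every $D$-subset of $[N]$ contains $a_1<\dots<a_{s-1}$ such that, for all $i<j$, the pair $a_ia_j$ is marked and has colour $i+j-2$.

*Proof.* Choose colours uniformly and mark each pair with probability $p$, making all choices independently.

For a fixed choice of the $3t$ vertices, the $t^2$ events in the definition of richness involve disjoint sets of pairs, so they are independent. Since $2p\le e^{-\ell/2}$, the probability that $G_0$ is not $d$-rich is at most
$$N^{3d}(2p)^{d^2}\le\exp(3\Lambda d-\ell d^2/2)\le e^{-\Lambda d}.$$
For $\alpha\in[r]$, the probability that $G_\alpha$ is not $h$-rich is at most
$$N^{3h}(1-r^{-2})^{h^2}\le\exp(3\Lambda h-h^2/49)\le e^{-\Lambda h}.$$

In a given $D$-set, take a maximal family of $(s-1)$-subsets, no two of which share a pair. Each member shares a pair with $O(D^{s-3})$ of the $(s-1)$-subsets. So the family has at least $cD^2$ members, for an absolute constant $c>0$.

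The prescribed colours $i+j-2$ lie in $[r]$, and $\binom{s-1}2\le10$. Each member therefore has the required pattern with probability at least $(p/7)^{10}$, independently of the others. Property 2 fails with probability at most
$$N^D\exp\big(-cD^2(p/7)^{10}\big)\le\exp\big(D(\Lambda-c7^{-10}\Lambda^2)\big)=o(1).\qquad∎$$

Fix such a choice. Comparable nodes $u,v$ have distinct levels, and we write $uv$ for the pair $\{\lambda(u),\lambda(v)\}$.

### 3.2 The hypergraph

The tree of a 4-set has three nodes $u,v,w$, arranged in one of two ways.

* If $u\xrightarrow{\epsilon}v\xrightarrow{\epsilon'}w$, the set has *type* $\epsilon\epsilon'$. Its *vertical pairs* are $uv,uw,vw$. The types $LL$ and $RR$ are the combs.
* If $u\xrightarrow{L}v$ and $u\xrightarrow{R}w$, the set is a *fork*. Its vertical pairs are $uv,uw$.

Define a 4-graph $H$ on $\{0,1\}^N$ by the following rules.

* **(E1)** A comb is an edge if and only if its three vertical pairs are marked and $\tau(uv)<\tau(uw)<\tau(vw)$.
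* **(E2)** Any other 4-set is an edge if and only if, for some $\alpha\in\{0,1,\dots,r\}$, all its vertical pairs lie in $G_\alpha$. There is one exception: when $s=5$, no set of type $RL$ is an edge.

**Lemma 6.** $H$ is $K^{(4)}_{s+1}$-free.

*Proof.* We first show that if a clique $S$ of size five contains an $\epsilon$-comb $Q$ of size four, then $S$ is an $\epsilon$-comb.

Let $u_1\xrightarrow{\epsilon}u_2\xrightarrow{\epsilon}u_3$ be the nodes of $T(Q)$, and let $v$ be the fourth node of $T(S)$. Suppose $S$ is not an $\epsilon$-comb. Then some node of $T(S)$ is the child of another on side $\bar\epsilon$. This parent–child pair must be $\{u_i,v\}$ for some $i$.

Take $j\ne i$. The set $\{u_i,u_j,v\}$ is closed. Indeed, its nodes lie on one path unless $v$ is the child of $u_i$ and $j>i$, and in that case $u_i$ is the lowest common ancestor of the other two.

This set contains both a relation $\xrightarrow{\epsilon}$ and a relation $\xrightarrow{\bar\epsilon}$. So it comes from a 4-subset of $S$ that is not a comb, and (E2) applies. Both $u_iu_j$ and $u_iv$ are vertical pairs of this subset. The pair $u_iu_j$ is marked, by (E1) for $Q$, so $\alpha\neq0$ in (E2). Therefore
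$$\tau(u_iu_j)=\tau(u_iv).$$
This holds for both values of $j\ne i$, which contradicts (E1) for $Q$.

Now let $S$ be a clique of size $s+1$.

*Case 1: some 4-subset of $S$ is an $\epsilon$-comb.* Exchanging one element at a time, we see that every 4-subset is an $\epsilon$-comb. By (2), the nodes of $T(S)$ form a chain $u_1,\dots,u_s$. Rule (E1) gives
$$\tau(u_1u_2)<\tau(u_1u_3)<\dots<\tau(u_1u_s)<\tau(u_2u_s)<\dots<\tau(u_{s-1}u_s).$$
This needs $2s-3>r$ colours, a contradiction.

*Case 2: no 4-subset of $S$ is a comb.* Then no node of $T(S)$ has two equal letters in its word. The only possible words are
$$\varnothing,\quad L,\quad R,\quad LR,\quad RL.\tag{3}$$
When $s=5$, the word $RL$ is also impossible. So $T(S)$ has at most $s-1$ nodes and $|S|\le s$, a contradiction. ∎

### 3.3 Sets with no $K_s^{(4)}$

Fix a nonempty set $A\subseteq\{0,1\}^N$ spanning no $K_s^{(4)}$ in $H$.

**Claim A.** $T(A)$ has no chain of $D$ nodes.

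*Proof.* Such a chain contains $s-1$ nodes whose levels have the pattern in Lemma 5(2). By (E1), a corresponding $s$-subset of $A$ is a clique. ∎

For $\alpha\in\{0,\dots,r\}$, call a node $u$ *$(\epsilon,\alpha)$-good* if $T(A)$ has nodes $u\xrightarrow{\epsilon}v\xrightarrow{\bar\epsilon}w$ whose levels form a triangle in $G_\alpha$.

**Claim B.** No node is both $(L,\alpha)$-good and $(R,\alpha)$-good.

*Proof.* Suppose $u\xrightarrow{L}v\xrightarrow{R}w$ and $u\xrightarrow{R}v'\xrightarrow{L}w'$ are witnesses. The set $\{u,v,w,v',w'\}$ is closed and has no chain of three nodes. All its comparable pairs lie in $G_\alpha$. If $s=6$, a corresponding 6-set is a clique by (E2). If $s=5$, omit $w'$. A corresponding 5-set has no subset of type $RL$, so it is a clique. ∎

The next claim is where the sparsity of the marks is used.

**Claim C.** $T(A)$ has no complete tree of depth $7d$.

*Proof.* Suppose it has one, and walk down this complete tree from its root. At each of the first $2d$ nodes, turn to a side $\epsilon$ for which the node is not $(\epsilon,0)$-good. This is possible by Claim B. Some direction $\epsilon$ is taken at a set $U$ of $d$ of these nodes.

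From then on, always turn in direction $\bar\epsilon$. The remaining $5d$ nodes of the walk form an $\bar\epsilon$-chain $V$, which lies on side $\epsilon$ of every node of $U$.

The levels of the nodes in $U\cup V$ are distinct. By (R1) and (R2) for $G_0$, some $u\in U$ and two nodes of $V$ give a triangle in $G_0$. Then $u$ is $(\epsilon,0)$-good, a contradiction. ∎

Lemma 4 now gives $|A|\le(2D)^{7d}$, but this is too weak because $D$ is large. We therefore show that long chains cannot be nested many times. Put $m=7rh$.

**Claim D.** $T(A)$ has no $\epsilon$-chain of $m$ nodes in which every node has an $\epsilon$-chain of $m$ nodes on its side $\bar\epsilon$.

*Proof.* Suppose it has one, and let $u_1,\dots,u_{2rh}$ be its first $2rh$ nodes. For $i=1,\dots,2rh$ in turn, we choose a colour $\alpha_i\in[r]$ and a node $w_i$.

The chain on side $\bar\epsilon$ of $u_i$ has $7rh$ nodes, with distinct levels. Discard those having the same level as one of $u_1,\dots,u_{2rh},w_1,\dots,w_{i-1}$. At least $3rh$ nodes remain. Some $3h$ of them form pairs of the same colour $\alpha_i$ with $u_i$. By (R1), these include nodes $v_i\xrightarrow{\epsilon}w_i$ with $\tau(v_iw_i)=\alpha_i$. Thus $u_i$ is $(\bar\epsilon,\alpha_i)$-good, and $\tau(u_iw_i)=\alpha_i$.

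Choose $2h$ indices with the same colour $\alpha_i=\alpha$. All the nodes $u_i$ and $w_i$ have distinct levels. Apply (R2) in $G_\alpha$, using the levels $\lambda(u_i)$ for the first $h$ of these indices and the edges $u_jw_j$ for the last $h$. We get $i<j$ such that the levels of
$$u_i\xrightarrow{\epsilon}u_j\xrightarrow{\bar\epsilon}w_j$$
form a triangle in $G_\alpha$. So $u_i$ is also $(\epsilon,\alpha)$-good, contradicting Claim B. ∎

Put $M=(2m)^{7d}$ and $K=4DM$. By Claim C and Lemma 4,
$$\text{if }Y\subseteq A\text{ and }|Y|\ge M,\text{ then }T(Y)\text{ has a chain of }m\text{ nodes.}\tag{4}$$

**Claim E.** Let $t\ge2$, and let $X\subseteq A$ have $|X|\ge Kt$. Then $T(X)$ has a chain of $m$ nodes, each with at least $t$ leaves on each side.

*Proof.* Call a node of $T(X)$ *heavy* if it has at least $t$ leaves below it. Call it *minimal* if it is heavy and has no heavy node below it. Let $b$ be the number of minimal nodes.

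Every heavy node lies on the path from the root to a minimal node. By Claim A and Lemma 4, there are fewer than $2Db$ heavy nodes. Every leaf lies in a side of its lowest heavy ancestor, and that side has fewer than $t$ leaves. So $|X|<4Dbt$, which gives $b>M$.

Form $Y$ by choosing one leaf below each minimal node. By (4), $T(Y)$ has a chain of $m$ nodes. In $T(X)$, each side of each of these nodes contains a minimal node, and hence at least $t$ leaves. ∎

We can now show that $|A|<K^3$. Suppose not.

Claim E with $t=K^2$ gives an $\epsilon$-chain of $m$ nodes, all of whose sides have at least $K^2$ leaves. By Claim D, one of these sides has no $\epsilon$-chain of $m$ nodes. Let $X$ be its leaf set.

Apply Claim E to $X$ with $t=K$. The resulting chain must be an $\bar\epsilon$-chain. Each side of each of its nodes has at least $K\ge M$ leaves, so by (4) it contains a chain of $m$ nodes. These chains lie in $T(X)$, so they too are $\bar\epsilon$-chains. This contradicts Claim D for $\bar\epsilon$.

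Therefore
$$\log|A|<3\log K=O(\log D+d\log m)=O\Big(\ell+\frac{\Lambda\log\Lambda}{\ell}\Big)=O\big(\sqrt{\Lambda\log\Lambda}\big).$$
Take $N=\lceil\log_2n\rceil$ and restrict $H$ to any $n$ vertices. Then $\Lambda=\log\log n+O(1)$, and together with Lemma 6 this proves Theorem 1. ∎

## 4. Proof of Theorem 2

Theorem 2 follows from Theorem 1 and the recursions of Fan, Hu, Lin and Lu [9]. For completeness we prove a recursion that suffices. It also allows larger cliques.

**Lemma 7.** Let $k\ge5$ and $k\le s\le2^{k-2}-2$. Put $\rho=f^{(k-1)}_{s-1,s}(N)$. Then
$$f^{(k)}_{s,s+1}(2^N)\le(2\rho+2)^{k-3}.$$

*Proof.* Let $G$ be a $K_s^{(k-1)}$-free $(k-1)$-graph on $[N]$ in which any $\rho+1$ vertices contain a $K^{(k-1)}_{s-1}$.

There are $2^{k-2}-3\ge s-1$ words of length at most $k-3$ other than $L^{k-3}$ and $R^{k-3}$. List them by nondecreasing length, and let $\mathcal W$ consist of the first $s-1$. Then $\mathcal W$ is closed under taking subsequences.

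Call $B\subseteq\{0,1\}^N$ *shallow* if every node of $T(B)$ has its word in $\mathcal W$. Passing to a subset of $B$ replaces the word of each surviving node by a subsequence. So subsets of shallow sets are shallow. No comb of size $k-1$ is shallow.

Declare a $k$-set to be an edge if it is shallow, or if it is a comb whose $k-1$ levels form an edge of $G$. There are three kinds of edge: shallow sets, $L$-combs and $R$-combs. Two edges sharing $k-1$ vertices are of the same kind. Hence all edges of a clique $S$ are of the same kind.

If they are combs, then $S$ is a comb by (2). Its $|S|-1$ levels form a clique in $G$, so $|S|\le s$.

If they are shallow, then so is $S$. Otherwise, take a node of $T(S)$ with a shortest word outside $\mathcal W$. This word has length at most $k-2$. The node and its ancestors then give a subset of size at most $k$ that is not shallow, a contradiction. So $T(S)$ has at most $s-1$ nodes, and again $|S|\le s$.

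Finally, suppose $A$ spans no $K_s^{(k)}$. By the choice of $G$, the tree $T(A)$ has no chain of $\rho+1$ nodes. It also has no complete tree of depth $k-2$, since the nodes of such a tree in the positions $\mathcal W$ would give a shallow $s$-set. Lemma 4 gives the bound. ∎

For $k\ge5$ we have $k+1\le2^{k-2}-2$. Lemma 7 therefore gives
$$f^{(k)}_{k+1,k+2}(n)\le\Big(2f^{(k-1)}_{k,k+1}(\lceil\log_2n\rceil)+2\Big)^{k-3}.$$
Theorem 2 follows by induction on $k$, starting from Theorem 1 with $s=5$. ∎

## 5. Proof of Theorem 3

The notation of Section 3 is not used here. Since $H$ is $\delta$-determined, whether a 4-set is an edge depends only on its tree with its levels. Let $F_\epsilon$ be the 3-graph on $[N]$ formed by the level sets of those $\epsilon$-combs that are edges. An $s$-clique in $F_\epsilon$ would give an $(s+1)$-clique in $H$. So $F_L$ and $F_R$ are $K_s^{(3)}$-free.

**Part (b).** The 3-graph $F_L\cup F_R$ is $K_t^{(3)}$-free, so it has an independent set $J$ of size $j$. Among the $2^j$ strings that vanish outside $J$, no comb is an edge. By the list (3), every clique among these strings has at most six vertices. ∎

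**Part (a).** Put $C=3s+2$. Let $q=\lfloor c\sqrt{\log N}\rfloor$ and $m=2^q$, where $c=c(s)>0$ is small enough that $m^{Cq+1}\le N$. We may assume that any $m$ vertices of $H$ contain a $K_s^{(4)}$, since otherwise we are done. Applying this to $L$-combs shows that any $m$ levels contain an $(s-1)$-clique of $F_L$.

Write $B(z;a,e)$ for the statement that forks with root level $z$, left level $a$ and right level $e$ are edges. Steps 1 and 2 adapt the sparse-pair argument of Erdős and Hajnal [7].

**Step 1.** *If $W\subseteq[N]$ has size $w\ge m$, there are $z\in W$ and $U,V\subseteq W\cap(z,N]$ with $|U|,|V|\ge m^{-3s}w$, such that each $a\in U$ satisfies $B(z;a,e)$ for at most $|V|/(2m)$ elements $e\in V$.*

By double counting, $W$ contains at least $\binom w{s-1}/\binom m{s-1}\ge(w/m)^{s-1}$ cliques of $F_L$ of size $s-1$. Regard them as increasing sequences.

While some prefix of a remaining sequence, of length between $1$ and $s-2$, has fewer than $m^{-s}w$ possible next terms, delete all sequences with that prefix. This deletes fewer than $sm^{-s}w^{s-1}\le(w/m)^{s-1}$ sequences in total, so some survive.

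Let $z$ be the first term of a surviving sequence, and let $V_0$ be its set of possible next terms. Suppose we have a surviving prefix $(z,a_1,\dots,a_i)$ with $0\le i\le s-3$, such that
$$V_i=\{e\in V_0:B(z;a_j,e)\text{ for all }j\le i\}$$
has size at least $(2m)^{-i}|V_0|$. Let $U$ be the set of possible next terms of this prefix. Both $U$ and $V_i$ have size at least $m^{-3s}w$. Either $(z,U,V_i)$ is as required, or some $a_{i+1}\in U$ gives $|V_{i+1}|>|V_i|/(2m)$ and we continue.

If we reach $i=s-2$, choose $e\in V_{s-2}$. Consider the tree with root level $z$, an $L$-chain with levels $a_1,\dots,a_{s-2}$ on its left, and one node of level $e$ on its right. It has $s+1$ leaves. A 4-subset containing both right leaves is a fork with levels $(z;a_j,e)$. Every other 4-subset is an $L$-comb with levels in $\{z,a_1,\dots,a_{s-2}\}$. All of these are edges, which is impossible. So the process stops earlier, proving Step 1.

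**Step 2.** *The complete binary tree of depth $q$ can be given levels, increasing downwards, so that:*

1. *none of its forks is an edge;*
2. *for every node $v$, every side $\epsilon$, and every level $a$ of an ancestor of $v$, whether $\{a,\lambda(v),\lambda(w)\}\in F_\epsilon$ is the same for all $w$ with $v\xrightarrow{\epsilon}w$.*

We prove a stronger statement by induction on the depth $i\le q$. The levels can be taken from any set $W$ with $|W|\ge m^{Ci+1}$. Moreover, property 2 can also be required for all $a$ in any given set $P$ of at most $q-i$ levels smaller than $\min W$. The case $i=0$ is trivial.

For $i\ge1$, take $z,U,V$ from Step 1 and give the root level $z$. Classify the elements $x\in U$ by the set $\{a\in P:\{a,z,x\}\in F_L\}$. There are at most $m$ classes. Build the left subtree in a largest class, with $P\cup\{z\}$ in place of $P$.

That subtree uses fewer than $m$ levels. Delete from $V$ every $e$ such that $B(z;a,e)$ holds for one of these levels $a$. At least half of $V$ remains. Classify the remainder in the same way using $F_R$, and build the right subtree in a largest class, again with $P\cup\{z\}$.

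Both classes have size at least $m^{-3s}|W|/(2m)\ge m^{C(i-1)+1}$, so the induction hypothesis applies.

**Step 3.** We use the tree version of the Erdős–Szekeres bound.

*If the comparable pairs of a complete tree of depth $\binom{t+j}{t}$ are coloured red and blue, then there are $t$ pairwise red nodes, or a complete tree of depth $j$ with no red pair.*

First suppose that the nodes of a complete tree of depth $a+b-1$ are split into two classes. Then the first class contains a complete tree of depth $a$, or the second contains one of depth $b$. This is trivial if $ab=0$. Otherwise, if the root is in the first class, say, apply induction with $(a-1,b)$ to both sides.

Now use induction on $t+j$, the case $tj=0$ being trivial. Split the nodes on each side of the root by the colour they form with the root, and take $a=\binom{t+j-1}{t-1}$ and $b=\binom{t+j-1}{t}$. If some side has a complete tree of depth $a$ joined to the root in red, apply the case $(t-1,j)$ there. Otherwise both sides have complete trees of depth $b$ joined to the root in blue, and we apply the case $(t,j-1)$ to both. Adding the root where needed proves the statement.

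**Conclusion.** In the tree from Step 2, colour a pair $u\xrightarrow{\epsilon}v$ red if $\{\lambda(u),\lambda(v),\lambda(w)\}\in F_\epsilon$ for some $w$ with $v\xrightarrow{\epsilon}w$. By property 2, this then holds for every such $w$. Colour the other comparable pairs blue.

Any $2s$ pairwise red nodes lie on a path, so $s$ of them form an $\epsilon$-chain for some $\epsilon$. Their levels would form an $s$-clique in $F_\epsilon$, which is impossible.

Put $j=\lfloor q^{1/(2s)}\rfloor-2s$, so that $\binom{2s+j}{2s}\le q$. By Step 3 there is a complete tree of depth $j$ with no red pair. It gives a set of $2^j$ vertices in which no fork and no comb is an edge.

Every 5-set has a 4-subset that is a fork or a comb. Indeed, either its tree has two incomparable nodes, or its lowest node has a word of length three, which repeats a letter. So our set is $K_5^{(4)}$-free, and hence $K_s^{(4)}$-free. Since $j=\Omega((\log N)^{1/(4s)})$, part (a) follows. ∎
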